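\documentclass[10pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{Main}{Sharp Two Over All Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\corank}{corank}
\newcommand\A{\mathscr A}
\newcommand\FS{\mathcal{FS}}
\newcommand\OS{\mathscr O}
\newcommand\Z{\mathbf Z}
\newcommand\from{\colon}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\TOAT{\emph{Two Over All Theorem}}
\newcommand\SHARP{\emph{Sharp Two Over All Theorem}}

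\title{The Sharp Two Over All Theorem and\\ Stable Translation Lengths in\\ Relative Free Splitting Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \TOAT\ of Handel and Mosher says that edges grow exponentially along Stallings fold paths in the free splitting complex $\FS(\Gamma;\A)$ of a group $\Gamma$ relative to a free factor system $\A$. The distance that their proof requires for each doubling is cubic in the rank. We prove that, after an initial distance which is linear in the rank, a doubling occurs in every $2$ units of distance. We prove the same for the strong version of their theorem, which concerns filling paths. Both the number $2$ and the linear order are optimal. We also show that if $\phi\in\Out(\Gamma;\A)$ has a filling lamination with expansion factor $\lambda_\phi$, then its stable translation length satisfies $2/(3m^2)\le\tau_\phi\le 2\log_2\lambda_\phi$, where $m=2\abs{\A}+3\corank(\A)-3$, and that the map from relative outer space to $\FS(\Gamma;\A)$ is coarsely $(2/\log 2)$-Lipschitz. The order $1/m^2$ and the universal constant $2/\log 2$ are optimal too.
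\end{abstract}

\section{Introduction}

\noindent\textbf{Translation lengths and the topology of a surface.}
An isometry $\phi$ of a metric space has stable translation length $\tau_\phi=\lim_k d(x,\phi^k x)/k$. For a pseudo-Anosov class acting on the curve complex of a closed surface of genus $g$, the work of Masur and Minsky \cite{MM} bounds $\tau_\phi$ from below by a positive constant, and from above by a multiple of the logarithm of the dilatation. The dependence of these bounds on $g$ is understood. Gadre and Tsai showed that the least value of $\tau_\phi$ is comparable to $1/g^2$ \cite{GT}. Gadre, Hironaka, Kent and Leininger showed that the best coarse Lipschitz constant for the systole map, from Teichm\"uller space to the curve complex, is comparable to $1/\log g$ \cite{GHKL}.

\medskip
\noindent\textbf{The theorems of Handel and Mosher.}
Let $\A$ be a free factor system of a group $\Gamma$, and let $d$ denote edge path distance in the relative free splitting complex $\FS(\Gamma;\A)$. Throughout the paper we write
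$$m=2\abs{\A}+3\corank(\A)-3,$$
so that $m=3n-3$ when $\Gamma=F_n$ and $\A=\emptyset$.

The \TOAT\ \cite{HMII} provides a constant $\Delta=\Delta(\Gamma;\A)$ with the following property. If $f\from S\to T$ is foldable and $d(S,T)\ge(k+1)\Delta$, then $S$ has natural edges in two distinct orbits whose images each contain $2^k$ nonoverlapping subpaths that fully cross $T$. Handel and Mosher deduce that the map from outer space to $\FS(\Gamma;\A)$ is coarsely $(\Delta/\log2)$-Lipschitz, and that $\tau_\phi\le\Delta\log_2\lambda_\phi$ when $\phi$ has a filling lamination. Their value of $\Delta$ is cubic in $m$ \cite[Section 5.4]{HMII}. In \cite{HMIII} they prove a \emph{Strong Two Over All Theorem}, in which the subpaths fill $T$, at the cost of a larger constant. They also obtain there a lower bound $\tau_\phi\ge A(\Gamma;\A)>0$. See \cite{HMO} for a recent account.

\paragraph{The main theorem, and Theorems A, B and C.}
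We determine how all of these bounds depend on the rank. The terminology is reviewed in Section~\ref{SecStating}.

\begin{Main}
Let $f\from S\to T$ be a foldable map between free splittings of $\Gamma$ rel~$\A$, and let $k\ge0$ be an integer. If
$$d(S,T)\ \ge\ 14m+5+2k$$
then there are natural edges $E_1,E_2\subset S$ in distinct orbits such that each path $f(E_i)$ contains $2^k$ nonoverlapping subpaths that fully cross $T$. If $d(S,T)\ge 28m+15+2k$ then these subpaths may be chosen to fill $T$.
\end{Main}

Thus the growth rate $2^{d/\Delta}$ is replaced by the rate $2^{d/2}$, which is the same for every $\Gamma$ and $\A$. The cubic threshold is replaced by a linear one.

\begin{TheoremA}
If $\phi\in\Out(\Gamma;\A)$ has a filling attracting lamination with expansion factor $\lambda_\phi$, then
$$\frac{2}{3m^2}\ \le\ \tau_\phi\ \le\ 2\log_2\lambda_\phi .$$
\end{TheoremA}

\begin{TheoremB}
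Let $d_\OS$ be the log-Lipschitz semimetric on the relative outer space $\OS(\Gamma;\A)$. For all $S,T\in\OS(\Gamma;\A)$, the underlying free splittings satisfy
$$d(S,T)\ \le\ \frac{2}{\log 2}\,d_\OS(S,T)+2 .$$
\end{TheoremB}

Examples in free groups show that these results are sharp.

\begin{TheoremC}
For each $n\ge7$ the following hold in $\FS(F_n)$.
\begin{enumerate}
\item Some $\phi\in\Out(F_n)$ with a filling lamination has $\tau_\phi\ge2$ and $\lambda_\phi\le2+\sqrt{18n/2^n}$.
\item There is a foldable map $S\to T$ with $d(S,T)\ge n-4$ such that no natural edge of $S$ has an image that fully crosses $T$.
\item Some $\phi\in\Out(F_n)$ with a filling lamination has $\tau_\phi\le4/\lfloor n^2/16\rfloor$.
\end{enumerate}
Moreover, no smaller universal constant can replace the coefficient $2$ of $k$ in the main theorem, or the coefficient $2/\log2$ in Theorem~B, even if the additive terms are allowed to depend arbitrarily on the rank.
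\end{TheoremC}

In particular the least positive translation length on $\FS(F_n)$ is comparable to $1/n^2$, as for surfaces. The best coarse Lipschitz constant behaves differently than for surfaces: it converges to $2/\log2$ as $n\to\infty$. We make no claim that the coefficients $14$, $28$ and $2/3$ are optimal.

Here is a guide to the sections, and to the origins of the methods.

\medskip\noindent
\textbf{Sections~\ref{SecStating} and~\ref{SecLip}: Statements, and the Lipschitz projection.}
Along with the main theorem we state Proposition~\ref{PropPreimage}, which bounds $d(S,T)$ by the logarithm of the number of preimages of a single edge. A linear bound is due to Bestvina and Feighn \cite[Lemma 4.1]{BFsub}, and that is the bound used in \cite{HMII}. The halving idea behind the logarithm is familiar from surgery of curves \cite{Hempel}, and a logarithmic estimate for spheres occurs in work of Hamenst\"adt \cite[Section 2]{Ham}. Theorem~B follows from the proposition by averaging.

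\medskip\noindent
\textbf{Section~\ref{SecTrans}: Translation lengths.}
All of our lower bounds on distance come from Lemma~\ref{LemNesting}. It plays the part of the Masur--Minsky nesting lemma \cite{MM}, and we use it as Gadre and Tsai use theirs. To verify its hypotheses we follow the free factor supports of the overlap groups of tiles until they stabilize, an idea taken from \cite{HMIII}. Upper bounds of the kind in Theorem~C(3) were obtained along fibered cones by Baik, Kim and Wu \cite{BKW}; we include an explicit example in each rank.

\medskip\noindent
\textbf{Section~\ref{SecProof}: Proving the \SHARP.}
We keep from \cite{HMII} the method of folding a chosen subforest first. In place of the ranks of the images of individual edges, we follow Euler characteristics of \emph{unions} of such images, chosen so that the total cost is a geometric series. The choice rests on a double count at an intermediate point of the fold path. This was suggested by the linear bound of El-Hayek, Henzinger and Schmid for broadcasting in dynamic networks \cite{EHS}, although we do not use their theorem.

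\section{Stating the \SHARP}\label{SecStating}

\subsection{Free splittings and relative free splitting complexes}\label{SecSplittings}

We adopt the conventions of \cite[Section 2]{HMII}. A free factor system $\A=\{[A_1],\dots,[A_I]\}$ comes from a factorization $\Gamma=A_1*\cdots*A_I*B$ in which $B$ is free of finite rank $\corank(\A)$. We assume that $\A\ne\{[\Gamma]\}$ and that $\Gamma$ is neither cyclic nor infinite dihedral.

A \emph{free splitting}, always rel~$\A$, is a minimal nontrivial action of $\Gamma$ on a simplicial tree, with finitely many edge orbits and trivial edge stabilizers, in which each $A_i$ fixes a point. Its \emph{natural vertices} are the points having nontrivial stabilizer or valence $\ge3$. They cut the tree into \emph{natural edges}. The word \emph{edge} alone refers to an invariant subdivision. Paths are embedded, and two paths \emph{overlap} if they share a nondegenerate segment. Maps are piecewise linear, and are equivariant unless we say otherwise.

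The vertices of $\FS(\Gamma;\A)$ are the free splittings up to equivariant homeomorphism, written $\approx$. Two vertices are adjacent when one collapses to the other. This complex is connected \cite{HMI}, and $d$ is the path metric on its $1$-skeleton. The group $\Out(\Gamma;\A)$ acts on it by isometries: $T\cdot\phi$ is obtained by precomposing the action on $T$ with a representative of $\phi$. For an edge or natural edge $e\subset T$, let $T_e$ be the one-edge splitting obtained by collapsing everything outside $\Gamma e$. Thus $d(T,T_e)\le1$.

We use the following standard facts; see \cite{HMI} and \cite[Sections 2.2 and 5.2]{HMII}.
\begin{itemize}
\item A free splitting has at most $m$ orbits of natural edges. Hence it has at most $2m/3$ orbits of natural vertices with trivial stabilizer.
\item A collapse map takes each path onto a path, and each natural edge onto a point or a natural edge.
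\item Vertex stabilizers are proper relative free factors. By blowing them up, one sees that every free splitting is a collapse of a \emph{Grushko} splitting, meaning one whose nontrivial vertex stabilizers are the conjugates of the $A_i$.
\item The intersection of two relative free factors is a relative free factor. A chain of relative free factors has at most $\abs{\A}+\corank(\A)\le m+1$ strict inclusions. Hence each subgroup $H$ lies in a smallest relative free factor $\widehat H$.
\end{itemize}

\subsection{Foldable maps and fold paths}

A map $f\from S\to T$ is \emph{foldable} if it is injective on each edge and if at each vertex there are two directions with distinct images. Such a map is injective on natural edges. We always subdivide so that it takes each edge to an edge.

If $f$ is not an isomorphism then it is not locally injective, so there are edges $a=[v,w]$ and $a'=[v,w']$ with the same image. They lie in distinct orbits, because edge stabilizers in $T$ are trivial. The \emph{elementary fold} $S\to U$ identifies $\gamma a$ with $\gamma a'$ for all $\gamma\in\Gamma$. The quotient $U$ is a tree \cite{Stallings,BFbound} with one less edge orbit, it is a free splitting, and the induced map $U\to T$ is foldable. However the folds are chosen, repeating this process gives a \emph{fold path} $S=U_0\to\cdots\to U_l=T$ in which all the maps $U_i\to U_j$ are foldable.

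To handle other maps we use a version of \cite[Lemma 4.2]{HMI}.

\begin{lemma}\label{LemReduce}
Let $f\from S\to T$ be a map of free splittings that is injective or constant on each natural edge. Subdivide so that each edge maps to an edge or a vertex. Then there are a collapse $S\to S'$ and a foldable map $f'\from S'\to T$ such that $f'(a)=f(a)$ for every uncollapsed edge $a$. In particular, the image of each natural edge of $S'$ is a subpath of the image of a natural edge of $S$.
\end{lemma}

\begin{proof}
If some edge maps to a vertex, collapse its orbit. Suppose there is no such edge, but all edges leaving some vertex $v$ have the same image $[y,y']$. Then $\Stab(v)$ is trivial. No translate $\gamma v$ is adjacent to $v$, since $\gamma$ would then invert $[y,y']$. So we may redefine the map to send $\gamma v$ and all edges incident to it to $\gamma y'$, for each $\gamma$, and then collapse those edges. Each move lowers the number of edge orbits and leaves the map unchanged on the surviving edges. That number stays positive, since $\Gamma$ fixes no point of $T$. When neither move applies, the map is foldable.
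\end{proof}

\subsection{Statement of the theorem}

\begin{definition}
A path $\alpha$ in a free splitting $T$ \emph{covers} $T$ if $\Gamma\alpha=T$. It \emph{fully crosses} $T$ if it contains a translate of each natural edge \cite{HMII}. Given a collapse $T'\to T$, the \emph{lift} $\tilde\alpha$ is the smallest path in $T'$ with image $\alpha$. The path $\alpha$ \emph{fills} $T$ if, for every collapse $T'\to T$ of free splittings, the interior of $\tilde\alpha$ contains a translate of each natural edge of $T'$ \cite{HMIII}.
\end{definition}

\begin{theorem}[\SHARP]\label{ThmMain}
Let $f\from S\to T$ be foldable, and let $N\ge1$ and $k\ge0$ be integers. In each of the following cases, there are natural edges $E_1,E_2\subset S$ in distinct orbits such that each $f(E_i)$ contains nonoverlapping subpaths as described:
\begin{enumerate}
\item if $d(S,T)\ge14m+1+2\log_2N$, there are $N$ subpaths that cover $T$;
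\item if $d(S,T)\ge14m+5+2k$, there are $2^k$ subpaths that fully cross $T$;
\item if $d(S,T)\ge28m+15+2k$, there are $2^k$ subpaths that fill $T$.
\end{enumerate}
\end{theorem}

The growth rate comes from the next proposition. Both are proved in Section~\ref{SecProof}, which is independent of Sections~\ref{SecLip} and~\ref{SecTrans}.

\begin{proposition}\label{PropPreimage}
Let $f\from S\to T$ be foldable and let $e$ be an edge of $T$.
\begin{enumerate}
\item If $e$ has $N$ preimage edges, then $d(S_a,T_e)\le2\log_2N$ for some edge $a$ of $S$.
\item Let $E\subset S$ be a natural edge and $j\ge0$ an integer. If fewer than $2^j$ preimages of $e$ lie outside $\Gamma E$, then $d(S_E,T_e)\le2j+2$, and so $d(S,T)\le 2j+4$.
\end{enumerate}
\end{proposition}

Since edge stabilizers are trivial, the number of preimages of $e$ in $\Gamma E$ equals the number of translates of $e$ in $f(E)$.

\section{Application to the Lipschitz projection}\label{SecLip}

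An invariant geodesic metric on a free splitting is \emph{normalized} if the quotient graph has total length $1$. The points of $\OS(\Gamma;\A)$ are the normalized Grushko splittings, and $d_\OS(S,T)$ is the logarithm of the least Lipschitz constant of a map $S\to T$. So Theorem~B is a special case of the following.

\begin{proposition}\label{PropLip}
If $S,T$ are normalized free splittings and $f\from S\to T$ is $L$-Lipschitz, then $d(S,T)\le2\log_2L+2$.
\end{proposition}

\begin{proof}
Straighten $f$ to have constant speed on each natural edge, and subdivide as in Lemma~\ref{LemReduce}. Let $N(e)$ be the number of edges that map onto the edge $e\subset T$. Summing over orbit representatives gives
$$\sum_e N(e)\,\mathrm{length}(e)=\sum_E\mathrm{length}(f(E))\le L,\qquad \sum_e\mathrm{length}(e)=1 .$$
So $N(e)\le L$ for some $e$. This edge has at most $L$ preimages under the foldable map $S'\to T$ of Lemma~\ref{LemReduce}. Proposition~\ref{PropPreimage}(1) gives an edge $a$ with $d(S'_a,T_e)\le2\log_2L$. Finally, $S'_a$ is a collapse of $S$ and $T_e$ is a collapse of $T$.
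\end{proof}

\section{Application to translation lengths: Theorems A and C}\label{SecTrans}

\subsection{Train track maps, and the upper bound}

Let $\Phi\in\Aut(\Gamma;\A)$ represent $\phi$. By a \emph{train track map} for $\phi$ we shall mean a self-map $F_0$ of a free splitting $T$, not necessarily Grushko, with these properties:
\begin{itemize}
\item $F_0(\gamma x)=\Phi(\gamma)F_0(x)$, and $F_0$ takes natural vertices to natural vertices;
\item every iterate of $F_0$ is injective on every natural edge;
\item the transition matrix on natural edge orbits has a positive power, and its Perron--Frobenius eigenvalue $\lambda$ exceeds $1$.
\end{itemize}
The images of natural edges under iterates of $F_0$ are called \emph{tiles}. A positive eigenvector gives a normalized \emph{eigenmetric} on $T$, in which $F_0^k$ multiplies the length of each natural edge by $\lambda^k$.

The following is all that we need from the theory of attracting laminations. The existence of a train track map on the natural cell structure is explained in \cite{HMIII}, following \cite{BH,FM}. For the remaining assertions see \cite[Sections 4.1.2, 4.3.2, 4.3.5 and 4.3.6]{HMII}.

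\begin{fact}\label{FactTT}
If $\phi$ has a filling attracting lamination $\Lambda$, then $\phi$ has a train track map $F_0\from T\to T$ with eigenvalue $\lambda_\phi$ for which the following holds. Let $U\to T$ be a collapse with $U$ Grushko, and let $L\subset U$ be a line realizing a generic leaf of $\Lambda$. Then the image of $L$ in $T$ is a line, and each finite subpath of that image lies in a tile. Also, $L$ is not contained in the minimal subtree of any proper relative free factor.
\end{fact}

\begin{proof}[Proof of the upper bound in Theorem A]
Give $T$ the eigenmetric. After reparameterizing on each natural edge, $F_0^k$ is an equivariant $\lambda_\phi^k$-Lipschitz map $T\to T\cdot\phi^k$. By Proposition~\ref{PropLip}, $d(T,T\cdot\phi^k)\le2k\log_2\lambda_\phi+2$. Now divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{A nesting lemma}

Let $X,Y\subset\Gamma$ be infinite sets, let $R$ be a free splitting, and choose $p\in R$. Removing the interior of a natural edge $E$ leaves two components. We say that $E$ \emph{separates} $X$ and $Y$ if one component contains $xp$ for all but finitely many $x\in X$, and the other contains $yp$ for all but finitely many $y\in Y$.

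This does not depend on $p$, because only finitely many translates of a finite path meet the interior of $E$. It is therefore unaffected by collapsing other edge orbits. If two distinct natural edges both separate $X$ and $Y$ then, with finitely many exceptions, $Xp$ and $Yp$ lie in the two outer components of the complement of their interiors. Hence \emph{every natural edge between two separating edges is separating}.

\begin{lemma}[Nesting]\label{LemNesting}
Let $\Psi\in\Aut(\Gamma;\A)$ represent $\psi$, let $X,Y\subset\Gamma$ be infinite, and let $G\subset\Gamma$ be a set containing $1$. Assume the following.
\begin{enumerate}
\item For each $\gamma\in G$, the sets $\Psi X,\Psi Y$ are contained in $\gamma X,\gamma Y$, in one order or the other.
\item The group generated by $G$ fixes no point in any free splitting.
\item In some free splitting, the set of natural edges separating $X$ and $Y$ is finite and nonempty.
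\end{enumerate}
Then $d(R,R\cdot\psi^k)\ge2k$ for every free splitting $R$ and every $k\ge0$. In particular $\tau_\psi\ge2$.
\end{lemma}

\begin{proof}
For $k\in\Z$ let $\sigma_k(R)$ be the set of natural edges of $R$ that separate $\Psi^kX$ and $\Psi^kY$. By (1), $\Psi^k(\gamma)\sigma_k(R)\subset\sigma_{k+1}(R)$ for each $\gamma\in G$. In particular $\sigma_k(R)\subset\sigma_{k+1}(R)$. Note that (2) holds for $\Psi^k(G)$ as well.

Suppose that $E\in\sigma_k(R)$. Then $\sigma_{k+1}(R)$ contains every natural edge in the convex hull of $\Psi^k(G)E$. This hull contains a translate of each natural edge $E'$. Otherwise it would map to a single vertex of $R_{E'}$, and $\Psi^k(G)$ would fix that vertex. So $\sigma_{k+1}(R)$ meets every orbit.

Let $\ell_-(R)$ be the infimum of those $k$ for which $\sigma_k(R)$ is nonempty. Let $\ell_+(R)$ be the infimum of those $k$ for which it meets every orbit. For any collapse $R'\to R$ we then have
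$$\ell_-(R')\le\ell_-(R)\le\ell_+(R)\le\ell_+(R')\le\ell_-(R')+1. \eqno(*)$$
The splitting in (3) has $\ell_-\le0$. If it had $\ell_-=-\infty$ then two of the nested, nonempty finite sets $\sigma_k\subset\sigma_{k+1}$ with $k<0$ would be equal. That set would be invariant under $\Psi^k(G)$, which would then fix a point, contrary to (2). So $\ell_\pm$ are finite at this splitting, and by $(*)$ and connectivity they are finite everywhere.

By $(*)$, the function $\ell_-+\ell_+$ changes by at most $1$ along each edge of $\FS(\Gamma;\A)$. Since $\sigma_k(R\cdot\psi)=\sigma_{k+1}(R)$, it decreases by exactly $2$ when $\psi$ is applied.
\end{proof}

\subsection{Proof of the lower bound}

Let $F_0\from T\to T$ be any train track map for $\phi$. In this subsection all edges are natural. The transition graph has a directed cycle of some length $c\le m$. Composing $F_0^c$ with an element of $\Gamma$, we obtain a train track map $F$ for $\phi^c$ and an edge $E$ with $E\subset F(E)$. Let $\Phi$ now denote the automorphism associated to $F$.

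The paths $\alpha_k=F^k(E)$ are nested, and every tile of $F_0$ lies in a translate of one of them. Put $s=m-1$. The transition graph of $F$ is strongly connected, has at most $m$ vertices, and has a loop at $E$. Therefore $\alpha_s$ covers $T$, and $F^s(E')$ contains a translate of $E$ for every edge $E'$. Define the \emph{overlap groups}
$$H_k=\langle\,\gamma\in\Gamma \mid \gamma\alpha_k\text{ overlaps }\alpha_k\,\rangle,\qquad H_\infty=\bigcup_kH_k .$$
They satisfy $H_k\le H_{k+1}$ and $\Phi(H_k)\le H_{k+1}$. For $k\ge s$ each edge of $\alpha_k$ is a translate of an edge of $\alpha_s\subset\alpha_k$, and so $\alpha_k\subset H_k\alpha_s$.

\begin{proposition}\label{PropLower}
If $H_\infty$ lies in no proper relative free factor then $\tau_\phi\ge2/(3m^2)$.
\end{proposition}

\begin{proof}
We first show that $H_{k+1}=\langle\Phi(H_k),H_{s+1}\rangle$ for $k\ge s$. Suppose that $\gamma\alpha_{k+1}$ overlaps $\alpha_{k+1}$. Since $\alpha_{k+1}\subset\Phi(H_k)\alpha_{s+1}$, there are $\delta,\delta'\in\Phi(H_k)$ such that $\gamma\delta\alpha_{s+1}$ overlaps $\delta'\alpha_{s+1}$. Thus $\gamma\in\delta'H_{s+1}\delta^{-1}$, as required.

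It follows that for $k\ge s$, the group $\widehat H_{k+1}$ is the smallest relative free factor containing $\Phi(\widehat H_k)$ and $H_{s+1}$. So the nested sequence $\widehat H_s,\widehat H_{s+1},\dots$ is constant from its first repetition onward. It has at most $m+1$ strict inclusions, and its final value contains $H_\infty$. Hence $\widehat H_{2m}=\Gamma$.

Put $N=2m+s$ and $\Psi=\Phi^N$. As $\Psi$ represents $\phi^{cN}$ and $cN<3m^2$, it suffices to verify the hypotheses of Lemma~\ref{LemNesting}. Write $E=[u,v]$, and let $p\in E$ be a fixed point of $F$. Call a path \emph{legal} if all iterates of $F$ are injective on it. Define
\begin{align*}
X&=\{\gamma \mid [v,\gamma p]\text{ is legal and contains }E\},\\
Y&=\{\gamma \mid [u,\gamma p]\text{ is legal and contains }E\},\\
G&=\{\gamma \mid \gamma E\subset\alpha_N\}.
\end{align*}

\emph{Hypothesis (1).} Let $\gamma\in G$ and $y\in Y$. The image of $[u,yp]$ under $F^N$ is a legal path that begins with $\alpha_N$ and ends at $\Psi(y)p$. Its terminal subpath beginning with $\gamma E$ shows that $\gamma^{-1}\Psi(y)$ lies in $Y$ if the orientations of $\gamma E$ and $\alpha_N$ agree, and in $X$ if they disagree. The argument for $X$ is symmetric.

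\emph{Hypothesis (2).} Suppose that $\gamma\alpha_{2m}$ and $\alpha_{2m}$ share an edge $E'$. Choose $\delta$ with $\delta E\subset F^s(E')$. Then $\delta E\subset\alpha_N\cap\Phi^s(\gamma)\alpha_N$, so both $\delta$ and $\Phi^s(\gamma)^{-1}\delta$ lie in $G$. Hence $\langle G\rangle$ contains $\Phi^s(H_{2m})$, which lies in no proper relative free factor.

\emph{Hypothesis (3).} For large $k$ the path $\alpha_k$ contains two coherently oriented translates of $E$. So some loxodromic $\gamma\in\Gamma$ has a legal axis $L\supset E$, along which it translates from $u$ toward $v$. Then $\gamma^i\in Y$ and $\gamma^{-i}\in X$ for all $i\ge1$. It follows that $X$ and $Y$ are infinite, and that every edge separating them lies in $L$. The edge $E$ does separate them. The axis $F(L)$ of $\Phi(\gamma)$ is also legal and contains $E$, so it too contains every separating edge.

It remains to see that $L\cap F(L)$ is bounded. If not, the commutator of $\gamma$ and $\Phi(\gamma)$ fixes an edge and so is trivial. The centralizer of a loxodromic element acts freely by translations on its axis, so it is infinite cyclic. Thus $\gamma$ and $\Phi(\gamma)$ have the same infinite cyclic centralizer, which $\Phi$ preserves, and so $\Phi(\gamma)=\gamma^{\pm1}$. But in the eigenmetric, the translation length of $\Phi(\gamma)$ is $\lambda^c$ times that of $\gamma$.
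\end{proof}

\begin{proof}[Proof of the lower bound in Theorem A]
Take $F_0$, $U$ and $L$ as in Fact~\ref{FactTT}. The image of $L$ in $T$ is a nested union of nondegenerate paths $\beta_i\subset\gamma_i\alpha_{k_i}$, with $s\le k_1\le k_2\le\cdots$. After translating $L$ we may assume that $\gamma_1=1$, and then each $\gamma_i$ lies in $H_\infty$. So the image of $L$ lies in $H_\infty\alpha_s$. The uncollapsed edges of $L$, which go out both of its ends, therefore lie in $H_\infty\tilde\alpha_s$.

If $H_\infty$ were contained in a proper relative free factor, these edges would stay at bounded distance from the minimal subtree of that factor. Then $L$ would lie in that subtree, contrary to Fact~\ref{FactTT}. So Proposition~\ref{PropLower} applies.
\end{proof}

\subsection{Proof of Theorem C}

Let $S$ be the Cayley tree of $F_n=\langle x_1,\dots,x_n\rangle$, and let $M$ be the set of nonempty positive words. An automorphism $\Phi$ representing $\phi$ induces a map $S\to S\cdot\phi$ taking the edge labelled $x_i$ to the path labelled $\Phi(x_i)$.

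\begin{lemma}\label{LemPositive}
Let $\Psi\in\Aut(F_n)$ take each $x_i$ into $x_1M$. Suppose that $\Psi(x_1)=r_1\cdots r_n$, where the $r_i$ are positive words that begin with $x_1$ and generate $F_n$. If $\phi$ is the class of $\Psi^{-1}$, then $d(S,S\cdot\phi^k)\ge2k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemNesting} with $X=M^{-1}$, $Y=x_1M$ and $G=\{r_1\cdots r_i\mid0\le i\le n\}$. For $\gamma\in G$ we have $\Psi X\subset M^{-1}\subset\gamma M^{-1}$ and $\Psi Y\subset\gamma x_1M$. The set $G$ generates $F_n$, and $[1,x_1]$ is the only edge of $S$ that separates $X$ and $Y$. Finally, an isometry and its inverse move $S$ the same distance.
\end{proof}

\paragraph{Conclusion (1): the constant $2$.}
Let $W=x_1(x_1x_2)(x_1x_3)\cdots(x_1x_n)$, and write $W=W'x_n$. Define
$$\Psi(x_1)=W,\qquad\Psi(x_{i+1})=Wx_i\quad(1\le i<n).$$
This is an automorphism. Its inverse $\Phi$ is given by $\Phi(x_i)=x_1^{-1}x_{i+1}$ for $i<n$, and $\Phi(x_n)=\Phi(W')^{-1}x_1$. Lemma~\ref{LemPositive} gives $d(S,S\cdot\phi^j)\ge2j$. So $\tau_\phi\ge2$. Since every element of $\Out(F_n)$ that is loxodromic on $\FS(F_n)$ has a filling lamination \cite{HMlox}, $\phi$ has one.

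Let $\epsilon=\sqrt{18n/2^n}\le1$ and $\mu=2+\epsilon$. Give $x_i$ the length $w_i=1+\epsilon\mu^{i-1}$. For $i<n$ the length of $\Phi(x_i)$ is $w_1+w_{i+1}=\mu w_i$. Since $w_1\le2$ and $w_2\le4$, the length of $\Phi(x_n)$ is at most
$$(2n-1)w_1+(n-1)w_2+\sum_{i=2}^nw_i\ \le\ 9n+\frac{\epsilon\mu^n}{1+\epsilon}\ \le\ \epsilon\mu^n\ \le\ \mu w_n .$$
The middle inequality holds because $\epsilon^2\mu^n/(1+\epsilon)\ge\epsilon^22^{n-1}=9n$. So $\Phi$ multiplies weighted word lengths by at most $\mu$.

In the tree of Fact~\ref{FactTT}, the translation length of an element with a legal axis grows like $\lambda_\phi^j$ under $\Phi^j$. Translation length is bounded by a multiple of word length, so $\lambda_\phi\le\mu$. This proves (1).

The same examples prove the last sentence of Theorem~C. For Theorem~B, we have $d_\OS(S,S\cdot\phi^j)\le j\log\mu$ while $d(S,S\cdot\phi^j)\ge2j$, and $\mu\to2$ as $n\to\infty$. For the main theorem, Lemma~\ref{LemReduce} gives foldable maps $S'\to S\cdot\phi^j$ with $d(S',S\cdot\phi^j)\ge2j-1$, under which each natural edge crosses $O(\mu^j)$ natural edges. If the theorem held with a threshold $C(n)+bk$, then letting $j\to\infty$ would give $b\log_2\mu\ge2$. Letting $n\to\infty$ gives $b\ge2$.

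\paragraph{Conclusion (2): the linear threshold.}
Let $r_i=x_1\cdots x_i$ and $\Psi(x_i)=r_ir_{i+1}\cdots r_n$. This is an automorphism. With the convention $x_{n+1}=1$, its inverse is
$$\Phi(x_1)=x_1x_2^{-1},\qquad\Phi(x_i)=x_i\,x_{i-1}^{-1}\,x_i\,x_{i+1}^{-1}\quad(2\le i\le n).$$
So $\Phi^k(x_i)$ involves at most $2k+1$ of the generators. Take $k=\lfloor n/2\rfloor-1$. Then no edge of $S$ has an image that covers $T=S\cdot\phi^k$, whereas $d(S,T)\ge2k\ge n-3$ by Lemma~\ref{LemPositive}. Lemma~\ref{LemReduce} now provides the required foldable map.

\paragraph{Conclusion (3): small translation length.}
Choose $q$ coprime to $n$ with $n/4\le q\le n/2$; one of $(n-1)/2$, $n/2-1$, $n/2-2$ will do. Index the generators by $\Z/n=\{0,\dots,n-1\}$. Let $\rho(x_i)=x_{i+1}$. Let $\theta_t$ send $x_t$ to $x_tx_{t+q}$ and fix the other generators. Put $\Phi=\theta_0\rho$, so that $\Phi^k=\theta_0\theta_1\cdots\theta_{k-1}\rho^k$.

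The transition graph of the positive automorphism $\Phi$ is strongly connected and has cycles of coprime lengths $n$ and $n-q$. So $\Phi$ induces a train track map of $S$. The word $x_0x_q$ occurs in a tile. If $x_ax_b$ occurs in a tile then so does $x_{a'}x_{b+1}$, where $a'=a+1$ for $a<n-1$ and $a'=q$ for $a=n-1$. Thus every $a$ occurs as a first index. By coprimality, all pairs $(a,b)$ with $q\le a\le n-1$ occur.

The turns taken by tiles therefore connect all the directions at a vertex of $S$. Hence for large $k$ any two translates of $\alpha_k$ are joined by a chain of overlapping translates, and so $H_\infty=F_n$. By Proposition~\ref{PropLower}, $\tau_\phi>0$. So $\phi$ has a filling lamination \cite{HMlox}.

Now let $k=\lfloor n^2/16\rfloor$. The pairs $I_t=\{t,t+q\}\subset\Z/n$ are the edges of an $n$-cycle. If $I_t$ and $I_{t'}$ are disjoint then $\theta_t$ and $\theta_{t'}$ commute. If they meet, and $t<t'$ as integers, then $t'-t\ge n/4$.

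Mark $t\in\{0,\dots,k-1\}$ if there is a sequence $0\le t_0<\cdots<t_r=t$ in which $0\in I_{t_0}$ and consecutive pairs $I_{t_i}$, $I_{t_{i+1}}$ meet. Such a sequence has $r<n/4$, so $r+1<\lfloor n/2\rfloor$. The marked pairs therefore all miss a vertex of the cycle farthest from $0$, and the unmarked pairs all miss $0$. A marked factor commutes with each later unmarked factor. So $\Phi^k=\Theta\,\Theta'\rho^k$, where $\Theta$ is the product of the unmarked factors and $\Theta'$ is the product of the marked ones.

Each of $\Theta,\Theta'$ fixes some generator and preserves the subgroup generated by the others. So each fixes a one-edge collapse of $S$, and moves $S$ a distance at most $2$. As $\rho$ fixes $S$, we get $k\tau_\phi\le d(S,S\cdot\phi^k)\le4$. \qed

\section{Proving the \SHARP}\label{SecProof}

Section~\ref{SecBounds} proves Proposition~\ref{PropPreimage}. The proof of Theorem~\ref{ThmMain} then takes three steps. Step~1 finds one natural edge whose image covers, within a distance that is linear in $m$. Step~2 finds two natural edges that pass over such an edge many times. Step~3 applies Step~2 in the expansions of $T$ to obtain filling paths.

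\subsection{Some distance bounds}\label{SecBounds}

The first lemma is standard; compare \cite[Sections 2.3 and 5.2]{HMII}.

\begin{lemma}\label{LemFold}
Let $U\to V$ be a composition of elementary folds.
\begin{enumerate}
\item If an edge $b\subset V$ has just one preimage $a$, then $U_a\approx V_b$. Hence $d(U,V)\le2$.
\item If there is just one fold, then some free splitting collapses to both $U$ and $V$. Hence $d(U,V)\le2$, and $d(U_a,V_b)\le2$ for all edges $a\subset U$ and $b\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat a single fold. The folded edges lie outside $\Gamma a$, so they are collapsed in $U_a$, and $U_a$ and $V_b$ are the same quotient of $U$. For (2), fold only the initial halves of the two edges. Collapsing the orbit of the folded half gives a tree equivalent to $U$. Collapsing instead the orbits of the two terminal halves gives a tree equivalent to $V$.
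\end{proof}

The next lemma is essentially the one-edge case of the Sewing Needle Lemma of \cite{HMII}.

\begin{lemma}\label{LemOneEdge}
If $R$ is a one-edge splitting whose vertex stabilizers are elliptic in a free splitting $R'$, then $d(R,R')\le2$.
\end{lemma}

\begin{proof}
There is a map $R\to R'$ that is injective on natural edges. If it is locally injective then $R\approx R'$, by minimality. Directions in the same orbit are never identified. So the map is locally injective if $R/\Gamma$ is a segment.

We may therefore assume that $\Gamma=A*\langle t\rangle$, that $[v,tv]$ is a natural edge of $R$ with $\Stab(v)=A$, and that the map is not locally injective at $v$. Let $p$ be the image of $v$. After replacing $t$ by a suitable element of $tA$, the paths $[p,tp]$ and $[p,t^{-1}p]$ overlap.

Let $W$ be the splitting whose quotient consists of a loop $t$ joined by an edge to a vertex labelled $A$. It collapses to $R$, and also to the one-edge splitting with vertex groups $A$ and $\langle t\rangle$. If $t$ is elliptic in $R'$, then $R'$ is the latter splitting, by the first paragraph. Otherwise $p$ lies off the axis of $t$. Map the loop of $W$ along that axis, and map the other edge to the shortest path from the axis to $p$. This map is locally injective, so $R'\approx W$.
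\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPreimage}]
We induct on the length of a fold path for $f$. Both statements are clear when $f$ is an isomorphism. Otherwise let $U\to T$ be the last fold.

If $e$ has one preimage $b$ in $U$ then $U_b\approx T_e$, and $b$ has the same preimages in $S$ as $e$. So both statements follow by induction. If $e$ has two preimages $b,b'$, then the preimages of $e$ in $S$ are divided between $b$ and $b'$. Both $U_b$ and $U_{b'}$ are within distance $2$ of $T_e$. For (1), apply induction to one that receives at most $N/2$ preimages. For (2) with $j\ge1$, apply induction to one that receives fewer than $2^{j-1}$ preimages outside $\Gamma E$.

There remains (2) with $j=0$. In that case the map $S\to T_e$ is constant on every edge outside $\Gamma E$. So it factors through $S_E$, and Lemma~\ref{LemOneEdge} applies.
\end{proof}

\subsection{Step 1: One natural edge that covers}

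Let $K$ be a nonempty invariant subcomplex of a free splitting $U$. Call a vertex \emph{loose} if it lies outside $K$ and has trivial stabilizer. The \emph{deficiency} of $K$ is
$$\kappa(K)=\#\{\text{orbits of edges not in }K\}-\#\{\text{orbits of loose vertices}\}.$$
Clearly $\kappa(U)=0$. If $K\ne U$ then $\kappa(K)\ge1$. Indeed, in the quotient graph each loose vertex is incident to at least two ends of edges outside $K$, and at least one such end is incident to $K$.

\begin{lemma}\label{LemDeficiency}
Let $g\from U\to V$ be the elementary fold of $a=[v,w]$ and $a'=[v,w']$. Exactly one of the following holds:
\begin{enumerate}
\item $a,a'\subset K$, and $\kappa(g(K))=\kappa(K)$;
\item $w$ or $w'$ is loose, $\kappa(g(K))=\kappa(K)$, and $g$ is injective on $K$;
\item $\kappa(g(K))=\kappa(K)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of edge orbits outside $K$ is unchanged if $a,a'\subset K$, and otherwise it drops by one. Vertices outside $\Gamma w\cup\Gamma w'$ are unaffected by the fold. A vertex that is not loose never has a loose image. So if neither $w$ nor $w'$ is loose then the number of loose orbits is unchanged, and (1) or (3) holds.

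Suppose that $w$ is loose, so that $a\not\subset K$. If $w'$ is not loose, then each $\gamma w$ is glued only to $\gamma w'$, and the orbit of $w$ ceases to be loose. If $w'$ is loose and not in $\Gamma w$, then two loose orbits merge into one loose orbit. If $w'\in\Gamma w$, then the image of $w$ has nontrivial stabilizer. In each case the number of loose orbits drops by one, and no two vertices of $K$ are identified. So (2) holds.
\end{proof}

\begin{lemma}\label{LemChain}
Let $f\from U\to T$ be foldable. Let $K_1,\dots,K_p$ be nonempty invariant subcomplexes with union $U$, such that $f(K_i)\ne T$ for each $i$. Then
$$d(U,T)\ \le\ 4\sum_{i=1}^p\kappa(K_1\cup\cdots\cup K_i).$$
\end{lemma}

\begin{proof}
The sum is at least $1$, since $K_1\ne U$. Along any fold path for $f$, the images of the $K_i$ satisfy the same hypotheses, and by Lemma~\ref{LemDeficiency} no term of the sum increases. By induction it suffices to fold from $U$ to a splitting $U''$ with $d(U,U'')\le4$, such that either $U''=T$ or some term has decreased.

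Let $i$ be the largest index for which $L=K_1\cup\cdots\cup K_i$ is not $U$, and put $K=K_{i+1}$. Thus $L\cup K=U$. We keep the names $L$ and $K$ for the images of these subcomplexes under folds.

\emph{First phase.} Fold pairs of edges that both lie in $L$ for as long as possible, arriving at $U'$. An edge outside $L$ is never identified with another edge, so $d(U,U')\le2$ by Lemma~\ref{LemFold}(1). The map $U'\to T$ is locally injective on $L$.

\emph{Second phase.} Fold arbitrarily, stopping as soon as $\kappa(L)$ decreases or $T$ is reached. Call the result $U''$. While the map to $T$ is locally injective on $L$, alternative (1) of Lemma~\ref{LemDeficiency} cannot occur for $L$. A fold satisfying alternative (2) maps $L$ isomorphically to its image, so it preserves this local injectivity. A fold satisfying alternative (3) ends the phase. Hence no fold of this phase identifies two edges of $L$.

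Since $f(K)\ne T$, some edge of $U''$ lies outside $K$. Its preimages in $U'$ lie outside $K$, and therefore in $L$. So it has only one preimage, and $d(U',U'')\le2$.
\end{proof}

An invariant set of vertices that includes the natural vertices cuts a free splitting into arcs, which we call \emph{cells}.

\begin{corollary}\label{CorHalf}
Let $f\from U\to T$ be foldable, and let $U$ be cut into $r$ orbits of cells. Suppose that for each nonempty set $B$ of cell orbits, there is an invariant union of cells $K$ that contains at least half of the members of $B$ and satisfies $f(K)\ne T$. Then $d(U,T)\le4(r-1)$.
\end{corollary}

\begin{proof}
Choose $K_1,K_2,\dots$ in turn, each containing at least half of the cell orbits missed by its predecessors, until $U$ is covered. The union $K_1\cup\cdots\cup K_i$ misses at most $r/2^i$ cell orbits. The interior vertices of a missed cell are loose, so this union has deficiency at most $r/2^i$. The sum in Lemma~\ref{LemChain} is therefore an integer less than $r$.
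\end{proof}

\begin{proposition}\label{PropStepOne}
If $f\from S\to T$ is foldable and $d(S,T)\ge12m-9$, then $f(E)$ covers $T$ for some natural edge $E\subset S$.
\end{proposition}

\begin{proof}
Suppose not. Let $V$ be the first term of a fold path for $f$ with $d(S,V)\ge4m-3$, and let $g\from S\to V$ be the resulting map. By Lemma~\ref{LemFold}(2), $d(S,V)\le4m-2$.

Cut $V$ at its natural vertices and at the images of the natural vertices of $S$. A vertex with nontrivial stabilizer has a natural image. So the number $r$ of cell orbits is at most $m+2m/3$, and hence $r\le2m-1$. Each $g(E)$ is a union of cells. Say that the orbit of a natural edge $E\subset S$ \emph{hits} the orbit of a cell $C\subset V$ if $C\subset\Gamma g(E)$. If it does not, then $\Gamma g(E)$ misses the interior of $C$.

\emph{Case 1: For each nonempty set $B$ of natural edge orbits of $S$, some cell orbit is hit by at most half of $B$.} The natural edges that do not hit this cell orbit form a subcomplex $K$ with $g(K)\ne V$, and $K$ contains at least half of $B$. Corollary~\ref{CorHalf}, applied to $g$, gives $d(S,V)\le4m-4$. This contradicts the choice of $V$.

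\emph{Case 2: There is a nonempty set $B_0$ of natural edge orbits of $S$ such that every cell orbit is hit by more than half of $B_0$.} Let $B$ be any nonempty set of cell orbits of $V$. Counting hits in $B_0\times B$, we find a natural edge $E$ whose orbit hits more than half of $B$. The subcomplex $\Gamma g(E)$ does not map onto $T$, by assumption. Corollary~\ref{CorHalf}, applied to $V\to T$, gives $d(V,T)\le8m-8$. Hence $d(S,T)\le12m-10$, again a contradiction.
\end{proof}

\subsection{Step 2: Two natural edges that cover many times}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(1)]
Let $V$ be the last term of a fold path for $f$ with $d(V,T)\ge12m-9$, and let $g\from S\to V$ be the resulting map. Then $d(V,T)\le12m-8$. By Proposition~\ref{PropStepOne}, some natural edge $E^\sharp\subset V$ has an image that covers $T$. Choose an edge $e\subset E^\sharp$.

Put $j=\lceil\log_2(3mN)\rceil$. Using $\log_2m\le m-1$ and $\log_23<2$, we get
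$$d(S,V)\ \ge\ 2m+9+2\log_2N\ >\ 2j+5 .$$
By Proposition~\ref{PropPreimage}(2), for every natural edge $E\subset S$ at least $3mN$ preimages of $e$ lie outside $\Gamma E$. There are at most $m$ natural edge orbits, so some orbit $\Gamma E_1$ contains at least $3N$ preimages. Taking $E=E_1$, we see that a second orbit $\Gamma E_2$ does too.

Each path $g(E_i)$ therefore overlaps at least $3N\ge N+2$ translates of $E^\sharp$. It contains all of them except possibly the first and the last. As $f$ is injective on $E_i$, the images of the translates it contains are nonoverlapping subpaths of $f(E_i)$. Each of them covers $T$.
\end{proof}

\begin{lemma}\label{LemThree}
If a path $\alpha\subset T$ contains three nonoverlapping subpaths that cover $T$, then the interior of $\alpha$ contains a translate of every natural edge.
\end{lemma}

\begin{proof}
Let the subpaths be $\mu_1,\mu_2,\mu_3$, in order along $\alpha$. Each natural edge has a translate $E$ that overlaps $\mu_2$. Interior points of $E$ have valence $2$. So if $E$ is not in the interior of $\alpha$, then $E$ contains an endpoint of $\alpha$, and hence contains $\mu_1$ or $\mu_3$ as a proper subpath. But a proper subpath of a natural edge does not cover $T$.
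\end{proof}

Theorem~\ref{ThmMain}(2) follows by applying part (1) with $N=3\cdot2^k$ and grouping the subpaths in consecutive threes.

\subsection{Step 3: From crossing to filling}

\begin{lemma}\label{LemFill}
Let $h\from V\to T$ be foldable, with $d(V,T)\ge14m+9$. If a path $\beta$ fully crosses $V$ and $h$ is injective on $\beta$, then $\alpha=h(\beta)$ fills $T$.
\end{lemma}

\begin{proof}
Let $\pi\from T'\to T$ be any collapse of free splittings. Choose a collapse $q\from V'\to V$ with $V'$ Grushko. For each natural vertex $v\in V'$, the group $\Stab(v)$ is elliptic in $T'$ and preserves the subtree $\pi^{-1}(hq(v))$. So it fixes a point $h'(v)$ of that subtree. Choose these points equivariantly, and extend linearly over natural edges to get $h'\from V'\to T'$. For each natural edge $E'\subset V'$ we have
$$\pi h'(E')=hq(E'),$$
since both sides are paths, possibly trivial, with the same endpoints.

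Apply Lemma~\ref{LemReduce} to $h'$. The domain and range of the resulting foldable map are at distance at least $14m+6>14m+1+2\log_25$. By Theorem~\ref{ThmMain}(1), there is a natural edge $E'\subset V'$ such that $h'(E')$ contains five nonoverlapping subpaths $\mu_1,\dots,\mu_5$, in this order, each covering $T'$.

In particular $\pi h'(E')$ is not a point, so $q(E')$ is a natural edge of $V$. After translating $E'$ we may assume that $q(E')\subset\beta$, and then $\pi h'(E')\subset\alpha$. Each of $\mu_1$ and $\mu_5$ contains a segment that $\pi$ does not collapse. These segments map into $\alpha$, so they lie in the lift $\tilde\alpha$. Therefore $\tilde\alpha$ contains $\mu_2$, $\mu_3$ and $\mu_4$, and Lemma~\ref{LemThree} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(3)]
Let $V$ be the last term of a fold path for $f$ with $d(V,T)\ge14m+9$. Then $d(V,T)\le14m+10$, and so $d(S,V)\ge14m+5+2k$. By part (2), there are natural edges $E_1,E_2\subset S$ in distinct orbits whose images in $V$ each contain $2^k$ nonoverlapping subpaths that fully cross $V$. The map $V\to T$ is injective on each of these two images. By Lemma~\ref{LemFill}, it takes those subpaths to nonoverlapping subpaths of $f(E_i)$ that fill $T$.
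\end{proof}

\end{document}
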